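# Succinct greedy embeddings of 3-connected planar graphs: the grid, the line, and convex drawings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *greedy embedding* of a graph maps its vertices to points so that, for all vertices s ≠ t, some neighbour of s is strictly closer to t than s is. Distances are Euclidean throughout.

**Previous results.** Papadimitriou and Ratajczak [PR] conjectured that every 3-connected planar graph has a greedy embedding in the plane, and even one that is a convex drawing. Leighton and Moitra [LM] and Angelini, Frati and Grilli [AFG] proved the first conjecture using spanning Christmas cactus subgraphs. Goodrich and Strash [GS] showed that the points can be named by O(log n)-bit labels in a special coordinate system.

All these drawings, including those of [GS], have at least exponential size in Cartesian coordinates. Prutkin [P] proved that this is unavoidable for Christmas cacti. Polynomial grids are known for subclasses such as Halin graphs [DDF2]. Other succinct schemes change the distance function [EG, HZ, WH]. To my knowledge, no subexponential grid bound was known for all 3-connected planar graphs; see [DF, Open Problem 25] and [DDF2].

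The convex conjecture was known for triangulations [D]. The best general result, due to Da Lozzo, D'Angelo and Frati [DDF1], gives greedy drawings that are planar but not necessarily convex.

**New results.** Let G be a 3-connected planar graph with n vertices.

**Theorem 1.** G has a greedy embedding in ℤ² whose ordinary Cartesian coordinates have O(log² n) bits.

**Theorem 2.** G has a greedy embedding in the real line. It can be chosen inside a set of at most 16n⁴ integers that depends only on n. These integers have O(log n)-bit labels, each of which determines its point, and distances can be compared from the labels in polylogarithmic time.

**Theorem 3.** G has a crossing-free straight-line greedy drawing in which every face is bounded by a strictly convex polygon.

Theorem 1 reduces the grid size from exponential to n^{O(log n)}, so polylogarithmic addresses need no special coordinate system. Theorem 2 strengthens the main theorem of [GS] in its own model, lowering the dimension from two to one. Theorem 3 proves the convex greedy embedding conjecture.

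The three embeddings are different. I do not claim that the first is planar or that the third is succinct. Whether a polynomial grid suffices remains open.

**Borrowed ideas.** Chains of blocks in circuit graphs go back to Gao and Richter [GR]. Attaching tiny pieces to a convex arc comes from [LM, AFG], and nearly flat greedy drawings appear in [DDF1]. Heavy paths with weight-balanced codes are used in [EG, GS]. Prescribing one coordinate of a Tutte drawing is an idea of [CGT].

## 2. Discs and chains

Graphs are simple. N(K) denotes the set of vertices outside K that are adjacent to K.

A **disc** is a plane graph D whose outer face is bounded by a cycle C, and in which every nonempty set K of interior vertices (vertices not on C) has |N(K)| ≥ 3. Discs are 2-connected, and every 3-connected plane graph is a disc. Any cycle of a disc, together with everything inside it, is again a disc.

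An **(a,b)-chain** is a graph B₁ ∪ … ∪ B_k with *poles* a = t₀, …, t_k = b. Each *link* B_i is either the edge t_{i−1}t_i or a disc having t_{i−1} ≠ t_i on its outer cycle. Consecutive links share only their common pole, and other links are disjoint. A single vertex is a chain with k = 0.

A vertex set X of a disc D is an **(a,b)-strand** if each of its vertices lies on an a–b path in D[X]. For |X| ≥ 3, this says that D[X] + ab is 2-connected. Hence the blocks of D[X] form a row from a to b, and X − a and X − b are connected or empty.

An *ear* of X is a path with two distinct ends in X and a nonempty interior outside X. Adding an ear to a strand gives a strand with the same ends.

To **complete** a family of strands, repeatedly add to one of them an ear whose interior avoids all of them, until this is impossible. The components formed by the remaining vertices are *leftovers*. A leftover has at most one neighbour in each completed strand.

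**Lemma 4.** Let X be an (a,b)-strand in a disc D. Suppose every component of D − X meets C, and each of a, b lies on C or has a neighbour outside X. Then D[X] is an (a,b)-chain whose links are its blocks. Every interior vertex of a link is interior in D and has all its neighbours in that link.

*Proof.* Let B be a 2-connected block with outer cycle C_B. Every vertex outside B has a path to C avoiding B. For vertices outside X this is the hypothesis. From a vertex of X − B, first walk in X − B to a or b.

So no vertex outside B lies inside C_B, and B is a disc. A vertex inside C_B is not on C and has no neighbour outside B. In particular, the poles of B lie on C_B. ∎

For a disc with poles u, v we use the following notation. The cycle C consists of two u–v paths. Delete v from one to obtain a path **P** from u to v′. Delete u from the other to obtain a path **Q** from u′ to v. Then P and Q partition V(C), and uu′ and v′v are edges.

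Take disjoint strands containing P and Q, with the same ends as P and Q, and complete them to (X,Y). A leftover would have at most two neighbours, so there is none. By Lemma 4, X is a (u,v′)-chain and Y is a (u′,v)-chain. We call (X,Y) a **plain split**.

## 3. The line and convex drawings

An **(a,b)-layout** is a greedy embedding in ℤ with a leftmost and b rightmost. Its *length* is the distance from a to b. Every vertex except b has a neighbour to its right, as routing towards b shows. Likewise, every vertex except a has a neighbour to its left. This gives two operations on layouts.

* **Concatenation.** An (a,c)-layout and a (c,b)-layout sharing only c can be glued at c. A vertex whose target is on the other side of c moves towards c.
* **Join.** Take layouts of disjoint sets X and Y. Suppose the last vertex of X has a neighbour in Y, and the first vertex of Y has a neighbour in X. Place Y to the right of X, with a gap larger than both lengths.

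To see that a join is greedy, let s ∈ X and t ∈ Y. If s is not last in X, it moves right within X. If s is last, its neighbour in Y is closer to t than the width of the gap. The other direction is symmetric.

A *join tree* of a graph is an ordered full binary tree whose leaves are the vertices, such that at every inner node the two leaf sets X, Y satisfy the adjacency hypothesis of a join. An order-preserving placement of the leaves is greedy if, at every inner node, the gap exceeds both lengths.

**Lemma 5.** Every (a,b)-chain has a join tree with first leaf a and last leaf b. Hence it has an (a,b)-layout.

*Proof.* Induct on the number of vertices. A vertex or an edge is trivial. For a single disc, take a plain split and put the two trees under a new root. The edges v′v and uu′ give the required adjacencies.

If there are several links, cut the chain at an intermediate pole c. Replace the last leaf c of the first tree by the second tree. At every old node, the last leaf of the left child and the first leaf of the right child are unchanged. ∎

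**Proof of Theorem 2.** Let ν(i) be the exponent of 2 in i. Put U₁ = {0}, and for k ≥ 2 put

$$U_k=\{0\}\cup\bigcup_{1\le i<2^k}\bigl(\pm 8^{2^k+i}+U_{r(i)}\bigr),\qquad r(i)=\min\{\nu(i)+1,\;k-1\}.$$

By induction, the elements of U_k have absolute value below $8^{2^{k+1}}/2$. Fewer than 2^{k−r+1} indices have r(i) = r. So, again by induction,

$$|U_k|\le 1+2\sum_{r<k}2^{k-r+1}16^r\le 1+\tfrac47\,16^k\le 16^k .$$

We show by induction that any ordered full binary tree with fewer than 2^k leaves can be placed in U_k with the required gaps. Follow larger children from the root to a leaf, and put that leaf at 0. List the subtrees hanging off this path from the bottom up. Their leaf counts n₁, n₂, … are below 2^{k−1} and sum to less than 2^k.

Starting at 1, take consecutive intervals of n₁, n₂, … integers. The j-th interval contains a multiple i_j of $2^{\lfloor\log_2 n_j\rfloor}$, so $n_j<2^{r(i_j)}$. Write $\Lambda=8^{2^k}$. Place the j-th subtree recursively in $\pm8^{i_j}\Lambda+U_{r(i_j)}$, with the sign given by its side of the path.

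This subtree has length less than Λ. All earlier points lie within $\rho=(8^{i_j-1}+\frac12)\Lambda$ of 0. The new gap is at least $(8^{i_j}-\frac12)\Lambda-\rho>2\rho>\Lambda$, as required. Now apply Lemma 5 to G and take k = ⌊log₂ n⌋ + 1.

Label a point by its successive choices of sign and index. A choice that passes from U_k to U_r takes O(k−r) bits: write the sign, then k−r in unary, then i/2^{r−1} in binary. These lengths telescope to O(log n).

Finally, |x−t| < |y−t| holds exactly when (x−y)(x+y−2t) < 0. Each factor is a sum of O(log n) signed powers of 8 with O(log n)-bit exponents. To find its sign, add the terms in decreasing order of exponent, stopping once the partial sum outweighs all remaining terms. ∎

**Proof of Theorem 3.** We use the following form of Tutte's theorem [T, GGT]. Place the outer cycle of a 3-connected plane graph, in order, at the corners of a strictly convex polygon. Require each interior vertex to be a prescribed convex combination of its neighbours, with positive and not necessarily symmetric weights. This system has a unique solution, and the solution is a crossing-free drawing with strictly convex faces.

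Let uv be an outer edge of G, and let x be a (u,v)-layout. Then x increases along the other u–v path of the outer cycle. Indeed, suppose consecutive vertices s, t of that path had x(s) > x(t). An increasing path from s to v and a decreasing path from t to u would be disjoint. Their ends alternate on the outer cycle, which contradicts planarity.

We may therefore put each outer vertex s at (x(s), x(s)²). Each interior vertex s has neighbours on both sides in the layout. Choose positive weights that make x(s) the weighted average of its neighbours' values. By uniqueness, the resulting Tutte drawing has first coordinate x.

Multiply the second coordinate by δ > 0. This preserves planarity and strict convexity. As δ → 0, all distances tend to those of the layout. Greediness consists of finitely many strict inequalities, so it holds for small δ. ∎

The rest of the paper proves Theorem 1. A join can double the length, so we need a recursion of logarithmic depth. We obtain one by setting aside certain pieces, which are later drawn perpendicular to the line.

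## 4. Pendants

Let K be a connected vertex set in a graph, with a partition N(K) = {m} ⊔ L ⊔ R. Write K+m for the graph induced by K ∪ {m}. Form K^△ from K+m by adding two vertices p, q and the triangle mpq. Join p to the vertices of K that have a neighbour in L, and join q to those that have a neighbour in R.

We call K a **pendant** with **base** m if K^△ can be drawn as a disc with outer cycle mpq.

**Lemma 6.** A pendant K has vertices a and b, with neighbours in L and R respectively, and a connected set Z with {a,b} ⊆ Z ⊆ K, such that:

1. K+m is an (m,a)-chain. The interior vertices of its links lie in K and have no neighbour in L ∪ R.
2. Contracting Z to a vertex z turns K+m into an (m,z)-chain.
3. Both a and b have neighbours in (K+m) − Z.
4. If y ∈ Z has a neighbour in (K+m) − Z, then Z is spanned by an (a,y)-chain and a (y,b)-chain that share only y.

*Proof.* Work in T = K^△. Let f be the inner face at the edge pq. Its boundary consists of p, a path τ from a to b, and q. This defines a and b. Since there is a p–q path through K, we have τ ⊆ K.

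For t ∈ τ, take an m–t path in K+m and add ears within K as long as possible, obtaining a strand X. A remaining component of K would be adjacent to each of X, p and q. Together with new vertices placed in f and in the outer face, it would give a K₃,₃ minor. So K+m is an (m,t)-strand for every t ∈ τ. Lemma 4 with t = a gives (1).

If a = b, take Z = {a}. Suppose a ≠ b. No vertex of τ is a cut vertex of K+m. Hence τ lies in the last link B and avoids its first pole, so B is a disc. Since τ borders f, it is a subpath of the outer cycle of B. Let σ be the path formed by the other vertices of that cycle.

Add ears to τ within B − σ as long as possible, and call the result Z. Then (3) holds. Each component of B − Z − σ has at most one neighbour in Z, and so at least two on σ. Thus B/Z is a disc with outer cycle σ+z, or an edge if σ is a single vertex. This gives (2). It also shows that T − Z is connected, so Z is an (a,b)-chain by Lemma 4.

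The path τ runs along one side of the outer cycle of each disc link of Z. Let τ′ be the a–b path that uses the other sides. A vertex of Z − τ′ is either interior to a link, or lies on τ strictly between two poles, where f fills its whole angle outside the link. In both cases all its neighbours are in Z. Hence y ∈ τ′.

Cut τ′ into two paths sharing y, and complete them within Z. A leftover would have at most two neighbours in T, so there is none. Each of the two strands has a connected complement in T, because a is adjacent to p and b to q. Lemma 4 gives (4). ∎

## 5. A decomposition of logarithmic depth

A **scaffold** of an (a,b)-chain H consists of a vertex set S, an (a,b)-layout x of H[S], and a partition of V(H) − S into pendants, subject to two conditions.

* The bases are pairwise distinct vertices of S − {a,b}.
* Extend x by giving the vertices of each pendant the value of its base. Then every pendant satisfies x < x(m) on L and x > x(m) on R.

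**Proposition 7.** Every n-vertex chain has a scaffold of length n^{O(1)} in which every pendant K satisfies |K| + 1 ≤ 2n/3.

We first describe one step of the recursion. In a sequence of disjoint chains, say that s *precedes* t ≠ s in either of two cases: s is in an earlier chain than t, or their common chain is the concatenation of a chain containing s with a chain containing t, in that order.

A **split** of a disc D with poles u, v is a partition of V(D) into a sequence of at most three chains (subgraphs of D) and at most three pendants, with the following properties.

* **(S1)** The first chain starts at u and the last ends at v. For some bracketing of the sequence, each merge satisfies the adjacency hypothesis of a join.
* **(S2)** Pendants consist of interior vertices of D. Every interior vertex of a link is interior in D and has all its neighbours in that link.
* **(S3)** The bases are distinct chain vertices other than u and v. For each pendant, L precedes m and m precedes R. Here a vertex of another pendant is represented by that pendant's base.

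A plain split is a split. Let κ(D) be the largest size of a component of D − C, or 1 if there is none. Put π(D) = |V(D)|·κ(D). By (S2), passing to a link of a split does not increase κ.

**Lemma 8.** Let D be a disc with n ≥ 15 vertices and poles u, v, and let Φ ⊆ V(C) − {u,v}. Then D has one of the following:

* **(a)** a split whose pendants have at most 3n/5 vertices each and have bases outside Φ, and whose disc links D′ all satisfy π(D′) ≤ (5/6)π(D);
* **(b)** a plain split in which some vertex of Φ is a pole.

*Proof.* **Step 1: a skeleton.** The skeleton consists of C, at most one ear of P, and at most one ear of Q. The interiors of the ears are disjoint and avoid C. The components of D minus the skeleton are *cells*.

If κ(D) ≤ 3n/5, take no ears. Otherwise choose the ears to minimize the size of the largest cell. We claim that every cell then has at most n/2 vertices.

Suppose a cell K is larger. It has at least three neighbours, so by symmetry two of them lie on P or its ear. Modify that ear as follows.

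* If the ear is absent, or its interior has no neighbour of K, replace it by an ear of P through K.
* Otherwise, if K has two neighbours on the ear (ends included), reroute the ear through K between two consecutive such neighbours.
* Otherwise K has exactly one neighbour s on the ear, and another on P outside the ear. Follow the ear from one end to s, then go through K to that other neighbour.

In each case the new skeleton contains N(K) and a vertex of K. Every new cell is therefore a proper subset of K or disjoint from K, and so is smaller than K. This proves the claim.

Let P⁺ and Q⁺ be P and Q together with their ears.

**Step 2: switching.** Call a set *big* if it has more than 5n/6 vertices. Consider a family of strands whose union is the skeleton. Choose two subfamilies, called *sides*, whose unions share at most one vertex. We claim:

(∗) Either some completion has no big side, or the same side is big in every completion.

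Completion acts independently in different cells. So any two completions are connected by a sequence of completions that changes one cell at a time. Suppose one side were big in one completion and the other side big in the next. These two sets would share more than 2n/3 ≥ 3n/5 + 1 vertices. But their intersection lies in one cell plus the shared vertex. This proves (∗).

Apply (∗) to P⁺ and Q⁺. A completion with no big side is a plain split satisfying (a). So, by symmetry, assume that the side of P⁺ is big in every completion.

**Step 3: cutting the big side.** Define paths A₀ and W, and a set of allowed cuts.

* If P has no ear, let A₀ be empty and W = P. Every vertex and edge of W is an allowed cut.
* Otherwise let the ear be w, e₁, …, e_k, w′, with w before w′ on P. Let A₀ be the part of P strictly before w′. Let W be e₁, …, e_k followed by the part of P from w′ to v′. The allowed cuts are the vertices and edges of the path e₁ … e_k w′.

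A cut divides W into an initial path E₀ and a final path M₀. They share a vertex exactly when the cut is at that vertex. Complete (A₀, E₀, M₀, Q⁺) to (A, E, M, Y). The set Y is not big, since (P⁺, Y) extends to a completion of (P⁺, Q⁺).

We can choose the cut and the completion so that one of the following holds:

1. neither A ∪ E nor M is big;
2. P has an ear, the cut is at e₁, and A ∪ E is big;
3. P has an ear, the cut is at w′, and M is big.

Indeed, suppose (1) never holds. By (∗), each vertex cut has a fixed big side, either A ∪ E or M. Consecutive vertex cuts have the same big side, because a completion for the edge between them extends to a completion for each. So one side is always big. If P has no ear, this is impossible, since the extreme cuts reduce either side to a single vertex. If P has an ear, we obtain (2) or (3).

In case (2), E = {e₁}. So in all three cases, a big strand must have been grown from a subpath of C. Its vertices off C lie in cells, which then have size at most n/2 < (5/6)κ(D).

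For each of A, E, M, Y, the vertices of the other strands that lie outside it form a connected set meeting C. This follows from the edges uu′ and v′v and the edges of P and its ear, since deleting an end does not disconnect a strand. Every leftover has a neighbour in that connected set. Every end of the strand lies on C or has a skeleton neighbour outside the strand. So Lemma 4 applies to all the nonempty strands.

Every disc link D′ satisfies π(D′) ≤ (5/6)π(D). If its strand is not big, the number of vertices drops by this factor. Otherwise κ does.

Let F be the concatenation of E and M across the cut. Our chains are A (if nonempty), F and Y. They satisfy (S1). First join A to F, using we₁ and the edge of P entering w′. Then join the result to Y, using uu′ and v′v.

**Step 4: turning leftovers into pendants.** Put E′ = E − M. A leftover that has no neighbour in A, or none in E′, has exactly three neighbours: one in A ∪ E′, one in M and one in Y. Call it an *M-piece*.

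Any other leftover K has neighbours a ∈ A and e ∈ E′. Let K₁ consist of the vertices of K that lie on a–e paths with interior in K. The strand K₁ ∪ {a,e} has no ear through K − K₁. So each component of K − K₁ has exactly three neighbours: one in K₁, one in M and one in Y. Call these components M-pieces too. The set K₁ is therefore connected; call it an *E-piece*. Put

𝓛 = A ∪ E′ ∪ (all E-pieces), 𝓡 = M ∪ Y ∪ (all M-pieces).

Suppose there is an M-piece. The sets 𝓛, M, Y are then disjoint, connected and pairwise adjacent, and the piece has exactly one neighbour in each. Contracting the three sets gives a triangle, with the connected piece on one side of it. So the piece is a pendant with base in M, with L ⊆ 𝓛 and R ⊆ Y. All three sets meet C, so two M-pieces and a new vertex in the outer face would give a K₃,₃ minor. Hence there is at most one M-piece. Its base is not u or v, since u ∈ 𝓛 and v ∈ Y.

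Suppose there is an E-piece K₁. Then P has an ear, and A, E′, 𝓡 are disjoint, connected and pairwise adjacent. Every nonempty subset of K₁ has at least two neighbours in K₁ ∪ {a,e}. If it has only two there, it has another in 𝓡. Contracting the three sets thus shows that K₁ is a pendant with base e, with L = {a} and R ⊆ 𝓡. Three E-pieces would give a K₃,₃ minor, so there are at most two. Their bases lie in E′, which avoids C.

We now have (a), unless the base of the M-piece lies in Φ or two E-pieces share a base.

**Step 5: the M-piece K has base m ∈ Φ.** Then m ∈ P − u. Complete (P,Y) to a plain split (X\*,Y\*). Suppose m is not a pole of X\*. Then X\* − m contains a u–v′ path. This path avoids K, since K has only one neighbour outside Y ∪ {m}. It is therefore disjoint from a path going from m through K and Y to v. But u, m, v′, v occur in this order on C, which contradicts planarity. So (b) holds.

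**Step 6: Step 5 does not apply, and two E-pieces K, K′ share a base e.** No component of E′ − e is adjacent to both A and 𝓡. Otherwise that component, K and K′ would form a K₃,₃ minor with A, {e} and 𝓡.

Let S₀ be the component of E′ − e containing e₁, or the empty set if e = e₁. If S₀ is nonempty, it is adjacent to A, and hence not to 𝓡. It is then a component of E − e that misses the last vertex of E. So in either case e is a pole of E, the set S₀ is the part of E strictly before e, and N(S₀) ⊆ A ∪ {e}.

Add ears to A within S₀ as long as possible. This absorbs all of S₀, since a remaining component would have at most two neighbours. The complement of A ∪ S₀ is connected, so A ∪ S₀ is a chain by Lemma 4. It is not big, because E′ ≠ ∅ excludes case (2) of Step 3.

By Lemma 6(1), K+e is a chain from a vertex adjacent to A to the vertex e. Replace A by A ∪ S₀, and replace the part of F up to e by K+e. The links of K+e have at most 3n/5 + 1 ≤ 5n/6 vertices. The set K is no longer a pendant, and the remaining pendants keep their precedence relations. So (S1)–(S3) and (a) hold. ∎

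**Proof of Proposition 7.** Split the disc links recursively. For a disc with at least 15 vertices, apply Lemma 8, taking Φ to be the previously chosen bases in that disc other than its poles. These lie on its outer cycle by (S2). For smaller discs, use plain splits.

Along a branch of the recursion, π is at most n² and never increases. So there are at most 2 log_{6/5} n splits of type (a). Each increases |Φ| by at most three, while each split of type (b) decreases |Φ|. The depth is therefore at most d = 8 log_{6/5} n + 15.

Let S be the set of vertices in no pendant. By (S2), all poles, all bases and the ends of all edges used in joins belong to S. Two discs of the recursion, neither descended from the other, share only poles. Together with (S3) and the choice of Φ, this makes all bases distinct and different from a and b.

Build the layout of S from the bottom up by concatenations and joins. A pole of a link is never a base chosen inside that link. So precedence in (S3) gives the strict inequalities required of a scaffold.

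Suppose every k-vertex link has length at most λ(k−1), where λ ≥ 1. Concatenation preserves this bound, and a join preserves it with 2λ in place of λ. Each split uses at most two joins, so the final length is at most 4^d n = n^{O(1)}.

Finally, pendants arise only when n ≥ 15, and then |K| + 1 ≤ 3n/5 + 1 ≤ 2n/3. ∎

## 6. Proof of Theorem 1

### Formal drawings

Identify the plane with ℂ. We first use positions that are polynomials in a variable ε with coefficients in ℤ[i]. For vertices s, t at distinct positions, let o(s,t) be the lowest exponent occurring in t − s, and let [s,t] be its coefficient.

An edge ss′ is a **step towards t** if either

* o(s,s′) > o(s,t) and ⟨[s,s′],[s,t]⟩ > 0, or
* o(s,s′) = o(s,t) and 2⟨[s,s′],[s,t]⟩ > |[s,s′]|².

In both cases the polynomial

$$|t-s|^2-|t-s'|^2=2\langle s'-s,\,t-s\rangle-|s'-s|^2 \tag{1}$$

has a positive lowest coefficient. A drawing is *formally greedy* if its positions are distinct and every vertex has a step towards every other vertex. We say that s *advances along* a vector d if it has a neighbour s′ in the drawing with ⟨[s,s′],d⟩ > 0.

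Let h₀ = ⌈log_{3/2} n⌉. Let ℓ = n^{O(1)} be an integer bounding the scaffold lengths of Proposition 7 for all chains with at most n vertices. Put J = 10^{h₀}n and Ω = Jℓ + 1.

Let I ⊆ [0,J] be a closed interval with integer ends. The *east vectors* of I are the positive multiples of Ω + ji with j ∈ I. Multiplying them by i gives the *north vectors*.

A vector is *I-generic* if it is orthogonal to no east vector and no north vector. Its inner products with the east vectors then all have one sign, and we call it *rightward* or *leftward* accordingly. The north vectors similarly make it *upward* or *downward*. These properties persist when I shrinks. We will use the identity

$$\langle \Omega+ji,\; i(\Omega+j'i)\rangle=\Omega\,(j-j'). \tag{2}$$

An **I-drawing of an (a,b)-chain** is a formally greedy drawing with these properties:

* **(C1)** Every vertex except b advances along every rightward generic vector. Every vertex except a advances along every leftward one.
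* **(C2)** For s ≠ a, o(a,s) = 0 and [a,s] is east. For s ≠ b, o(s,b) = 0 and [s,b] is east.
* **(C3)** If a ≠ b, a single edge at b is a step towards all other vertices.

An **I-drawing of a pendant** K is a formally greedy drawing of K+m with these properties:

* **(P1)** Every vertex of K advances along every downward generic vector.
* **(P2)** For every upward generic vector d, a vertex of K that does not advance along d has a neighbour in L if d is leftward, and in R if d is rightward.

**Lemma 9.** Let H be a chain with k ≤ min{n, (3/2)^h} vertices, and let I have length at least 10^h k. Then H has an I-drawing of degree at most 3h. In this drawing, the absolute values of the coefficients of any difference of two positions sum to at most Δ_h = 7^h(Ω+J)ℓ.

*Proof.* Induct on h. A single vertex is trivial. Otherwise take a scaffold of H from Proposition 7. We first draw its pendants and then assemble them.

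**Drawing a pendant.** For a pendant K, put w_K = 10^{h−1}(|K|+1). Suppose we are given an interval I_K of length 3w_K + 2. Choose in it three disjoint intervals I₁ < I₀ < I₂ of length w_K. Take a, b, Z from Lemma 6. The induction hypothesis applies to each of the three chains below.

Take an I₀-drawing of the (m,z)-chain V = (K+m)/Z and multiply it by i. Let zz⁻ be the edge given by (C3), and choose y ∈ Z adjacent to z⁻. Lemma 6(4) gives an (a,y)-chain Z₁ and a (y,b)-chain Z₂.

Take an I₁-drawing of Z₁ multiplied by ε, and an I₂-drawing of Z₂ multiplied by ε². Translate both so that y occupies the position of z. By (C2), the values of o and [·,·] between V − z and any vertex of Z are the same as for z.

We check that s has a step towards t in every case.

* If s ∈ V − z, use its step in V. An edge to z is replaced by an edge into Z.
* If s and t both lie in Z₁, or both in Z₂, use the step in that drawing.
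* If s ∈ Z₁ − y and t ∈ Z₂, use the step towards y. It remains valid by (C2).
* If s ∈ Z₂ − y and t ∈ Z₁ − y, then o(s,t) = 1, and −[s,t] is an east vector of I₁. So [s,t] is I₂-generic and leftward. Use (C1) in Z₂.
* If s = y and t ∈ V − z, use the edge yz⁻.
* If s ∈ Z − y and t ∈ V − z, then o(s,t) = 0, and −[s,t] is a north vector of I₀. By (2), [s,t] is generic and rightward for I₁, and generic and leftward for I₂. Use (C1) in Z₁ or Z₂.

Now let d be I_K-generic. Every vertex of K − Z advances along d, by (C1) for V. Every vertex of Z advances within Z, except possibly a when d is leftward, or b when d is rightward. This proves (P2). If d is downward, then a and b also advance, using their edges to V − z from Lemma 6(3) and property (C2) for V. This proves (P1).

**Assembling the chain.** Translate the scaffold layout x so that it starts at 0. Choose integers j(1) ≥ j(2) ≥ … ≥ j(ℓ) in I such that, for each pendant K with base m,

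j(x(m)) − j(x(m)+1) = 3w_K + 4.

This is possible because the bases are distinct and are not ends of the layout, and because

Σ_K (3w_K + 4) ≤ Σ_K 5w_K ≤ 10^h Σ_K |K| ≤ 10^h k.

Put each s ∈ S at γ(x(s)), where γ(r) = Σ_{1≤r′≤r} (Ω + j(r′)i). Since Ω > Jℓ,

Ω|r−r′| ≤ |γ(r) − γ(r′)| < Ω(|r−r′| + 1).

So γ preserves all strict comparisons between distances in the layout.

Draw each pendant K with the interval I_K = [j(x(m)+1) + 1, j(x(m)) − 1]. Multiply that drawing by ε and attach it at m. The constant term of every vertex s is now γ(x(s)).

We again check for a step from s towards t.

* If x(s) = x(t), both vertices lie in the same K+m, whose drawing is formally greedy.
* If x(s) ≠ x(t) and s ∈ S, the layout gives a step of the second kind.
* If x(s) ≠ x(t) and s lies in a pendant K, then [s,t] is a chord of γ starting at the base. It is a positive multiple of Ω + ji with j below I_K, or a negative multiple with j above I_K. By (2), it is I_K-generic and downward. So (P1) gives a step of the first kind.

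Whenever x(s) < x(t), we have o(s,t) = 0 and [s,t] is east. This gives (C2), and it gives (C1) for the vertices of S. For vertices of pendants, (C1) follows from (P1), (P2) and the scaffold inequalities on L and R.

The next-to-last vertex of S has a neighbour to its right, which must be the last vertex. This edge satisfies (C3).

The degree is at most 1 + 2 + 3(h−1) = 3h. The coefficient sums are at most (Ω+J)ℓ + 6Δ_{h−1} ≤ Δ_h. ∎

### Integer coordinates

The graph G is a chain with one link. Apply Lemma 9 with h = h₀ and I = [0,J], and write Δ = Δ_{h₀} = n^{O(1)}.

For every step, the polynomial (1) has integer coefficients whose absolute values sum to at most 2Δ². Its lowest coefficient is at least 1. It is therefore positive at ε = 1/β, where β = 2Δ² + 1. Substituting this value gives a greedy embedding.

Translate one vertex to the origin and multiply all positions by β^{3h₀}. The positions become Gaussian integers of absolute value at most

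$$\Delta\,\beta^{3h_0}=n^{O(\log n)}.$$

Each coordinate therefore has O(log² n) bits. ∎
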